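\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\Ww}{\mathcal W}
\newcommand{\Xx}{\mathcal X}
\newcommand{\id}{\mathrm{id}}
\newcommand{\e}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\title{Identifiability and Adaptive Estimation of Phase Variation\\ in Functional Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the separation of phase and amplitude for random curves whose amplitude variation has infinite rank. Nonparametric identifiability is known to hold in rank one and to fail in rank two. When the amplitude has a Gaussian component of non-integer local regularity $\alpha$, we show that $\alpha$ decides the question. If $\alpha<1$, the warping functions are identifiable, even if they are mere homeomorphisms and depend on the amplitude. If $\alpha>1$, warping functions of class $C^s$ are identifiable if and only if $s\geq\alpha$. We then estimate smooth warping functions from $N$ curves with $M$ noisy measurements each. The estimator adapts to $\alpha$ and converges uniformly at the rate $M^{-1/(4\alpha+2)}+N^{-1/2}$, which we prove to be minimax optimal.
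\end{abstract}

\section{Introduction}

The curves studied in Functional Data Analysis (FDA) often differ both in the size and in the timing of their features. Growth, speech and gait records are standard examples. One then writes an observed curve as $Z=X\circ\gamma$, where the random function $X$ carries the amplitude variation and the random warping function $\gamma$ carries the phase variation. Recovering $\gamma$ is called registration. If this step is omitted, means are blurred and principal components mix the two sources of variation. See \citet{KG92}, \citet{RL98} and the review by \citet{MRSS15}.

The basic difficulty is identifiability, since the pairs $(X,\gamma)$ and $(X\circ\gamma,\id)$ give the same curve. Existing theory resolves it by making the amplitude variation very simple. The amplitude is a rescaled and vertically shifted template \citep{SWKKM11}, or is asymptotically close to a template \citep{TM08}, or lies in a low-dimensional space \citep{WK19}. The closest work to ours is that of \citet{CP21}. They prove nonparametric identifiability for differentiable amplitudes of rank one, and show by counterexamples that it can fail in rank two. This leaves open whether, and for which warping functions, phase can be separated from an amplitude of infinite rank, such as a Gaussian process with unknown mean and covariance. The best attainable accuracy in such a model is also unknown.

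Our answer uses an idea developed for another purpose. \citet{GKP22} and \citet{MPV24} describe a process by the local exponent and the local constant of its mean squared increments. They estimate the exponent by comparing two scales, and \citet{MPV24} plug the estimates into bandwidth rules for mean and autocovariance estimation. In the present paper the local constant serves as a clock, which is common to all the amplitudes and which each warping function distorts. Small-scale behavior has long been used to recover a single smooth, nonrandom deformation of a stationary process; see \citet{Pe99}, \citet{CM03} and \citet{AC09}. \citet{KKP23} estimate a deformation shared by all the observations in a functional sample. In registration, however, the law of the amplitude is unknown and nonstationary, and each curve has its own warp, which may be irregular and may depend on the amplitude.

We give a necessary and sufficient condition for identifiability when the amplitude has a Gaussian component of non-integer regularity $\alpha$. For $\alpha<1$, no restriction on the warps is needed. For $\alpha>1$, the warps must be at least as regular as the amplitude. Apart from a smoothness condition, the rest of the amplitude is arbitrary, and independence of phase and amplitude is not assumed. We also find the minimax rate for estimating smooth warps from noisy discrete data, and attain it without knowing $\alpha$. To our knowledge, neither an identifiability threshold nor a minimax rate was available for nonparametric registration with amplitude variation of infinite rank.

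Section~\ref{sec:model} describes the model. Section~\ref{sec:ident} contains the identifiability results, first for non-differentiable and then for differentiable paths. The estimators and the lower bound are presented in Section~\ref{sec:est}. All the proofs are in the Appendix.

\section{Warped functional data}\label{sec:model}

Let $I=[0,1]$ and let $\Ww$ be the group of increasing homeomorphisms of $I$. For $a>0$, $C^a$ denotes the H\"older space of order $a$, or the space of $a$ times continuously differentiable functions if $a$ is an integer. For $s\geq1$, $\Ww^s$ is the group of those $\gamma\in\Ww\cap C^s$ with $\gamma'>0$. The letter $J$ denotes a closed subinterval of $I$ of positive length.

\subsection{Data}

We observe
\begin{equation}\label{eq:data}
Y_{n,i}=Z_n(i/M)+e_{n,i},\qquad Z_n=X_n\circ\gamma_n,\qquad 1\leq n\leq N,\quad 1\leq i\leq M,
\end{equation}
under the following assumptions.
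\begin{itemize}
\item[(H1)] The $(X_n,\gamma_n)$ are independent copies of a pair $(X,\gamma)$ with values in $C(I)\times\Ww$.
\item[(H2)] $\EE[\gamma^{-1}(t)]=t$ for all $t\in I$.
\item[(H3)] The errors $e_{n,i}$ are centered, independent of each other and of the pairs, and their fourth moments are bounded by a fixed constant.
\end{itemize}
Condition (H2) is the usual normalization which fixes the common time scale. A pair that satisfies it is called \emph{centered}. The errors may be heteroscedastic. We write $Z=X\circ\gamma$.

\subsection{The local regularity}

Let $k\geq0$ be an integer and let $H:I\to(0,1)$ be continuous. If $k\geq1$, we take $H$ constant. Set $\alpha=k+H$. The next assumption is the Gaussian case of the local regularity condition of \citet{MPV24}, with no rate imposed on the remainder.
\begin{itemize}
\item[(H4)] $G$ is a centered Gaussian process with $k$ times continuously differentiable paths, and for some continuous $L:I\to(0,\infty)$,
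\[
\lim_{\delta\to0}\ \sup_{0<|u-v|\leq\delta}\left|\frac{\EE[\{G^{(k)}(u)-G^{(k)}(v)\}^2]}{|u-v|^{2H_u}}-L_u^2\right|=0 .
\]
\end{itemize}

\begin{definition}
The class $\Xx(\alpha)$ consists of the processes $X=S+\xi G$, where $G$ satisfies {\rm(H4)}, $\xi$ is an almost surely nonzero random variable, and $S$ is a random function with paths in $C^a$ for some $a>\max_t\alpha_t$. The joint law of $(S,\xi,G)$ is otherwise arbitrary.
\end{definition}

When $\alpha$ is constant, we define the \emph{clock} of $X$ by
\begin{equation}\label{eq:clock}
\Lambda(t)=\int_0^tL_u^{1/\alpha}\,du\Big/\int_0^1L_u^{1/\alpha}\,du .
\end{equation}
To see its role, suppose that $\gamma$ is smooth and nonrandom. The local constant of $G\circ\gamma$ is then $L_{\gamma(t)}\gamma'(t)^\alpha$, so the clock of $G\circ\gamma$ is $\Lambda\circ\gamma$. We have to read $\Lambda\circ\gamma$ from one path when $\gamma$ is neither smooth nor independent of $G$.

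\begin{example}
Fractional Brownian motion and the Ornstein--Uhlenbeck process satisfy (H4) with $k=0$. So does multifractional Brownian motion with a smooth Hurst function \citep[Example~1]{MPV24}. Integration gives examples with $k\geq1$, and multiplication by a smooth positive function gives a nonconstant $L$. The term $S$ may contain a mean function and smooth principal components with non-Gaussian scores.
\end{example}

\begin{example}[Mat\'ern process]\label{ex:matern}
Let $\alpha>0$ be a non-integer, and let $G$ be stationary on $\RR$ with spectral density $(1+\omega^2)^{-\alpha-1/2}$. By the series expansion of the Bessel function $K_\alpha$, its covariance at lag $x$ is $f_0(x^2)+f_1(x^2)|x|^{2\alpha}$, with $f_0,f_1$ entire and $(-1)^{k+1}f_1(0)>0$. Hence (H4) holds. The reproducing kernel Hilbert space (RKHS) of $G$ is the Sobolev space of order $\alpha+1/2$.
\end{example}

\subsection{Identifiability}

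A \emph{model} is a set of laws of centered pairs.

\begin{definition}
A model is \emph{identifiable} if the following holds. Whenever $(X,\gamma)$ and $(\wt X,\wt\gamma)$ are defined on the same probability space, have their laws in the model, and satisfy $X\circ\gamma=\wt X\circ\wt\gamma$ a.s., then $\gamma=\wt\gamma$ and $X=\wt X$ a.s.
\end{definition}

In an identifiable model, the law of $Z$ determines that of $(X,\gamma)$. Indeed, given two pairs with the same law of $Z$, draw $Z$ first and then draw the two pairs independently from their conditional laws given $Z$. The two pairs must coincide. The same construction, applied to two copies of one pair, shows that $\gamma$ is a.s.\ a measurable function of $Z$. Thus each individual curve can be registered.

\section{Identification of the warping functions}\label{sec:ident}

\subsection{The case of non-differentiable paths}

Increments over a fixed time lag do not behave well under an arbitrary homeomorphism. We therefore fix the scale on the vertical axis. For $f$ continuous and $\e>0$, the \emph{truncated variation} \citep[see][]{LM13} is
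\[
V_\e(f;J)=\sup\sum_{i}\big(|f(t_{i+1})-f(t_i)|-\e\big)_+ ,
\]
where the supremum is over finite increasing sequences in $J$.

\begin{theorem}\label{thm:rough}
The model of all centered pairs such that $\gamma\in\Ww$ and $X\in\Xx(H)$ for some continuous $H:I\to(0,1)$ is identifiable. If $H$ is constant, then, in probability as $\e\to0$,
\begin{equation}\label{eq:rough}
\sup_{t\in I}\left|\frac{V_\e(Z;[0,t])}{V_\e(Z;I)}-\Lambda(\gamma(t))\right|\to0
\qquad\text{and}\qquad
\log_2\frac{V_\e(Z;I)}{V_{2\e}(Z;I)}\to\frac1H-1 .
\end{equation}
\end{theorem}

\begin{remark}
The second limit in \eqref{eq:rough} is a warp-invariant version of the two-scale regularity estimator. For a continuously differentiable path, the first ratio tends to the normalized local variation $\int_0^t|Z'|\big/\int_0^1|Z'|$ used by \citet{CP21}. Beyond rank one, the local variation of a smooth amplitude is in general random. For a rough amplitude, a law of large numbers along the path removes this randomness. Related laws for the oscillations of fractional Brownian motion are due to \citet{Pi08} and \citet{DLMP23}, and we follow them in using an ergodic theorem.
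\end{remark}

\subsection{The case of differentiable paths}

A path of regularity $\alpha>1$ is monotone on some intervals. There it looks like a warping function of any order $s<\alpha$, so part of the amplitude can be transferred to the phase. The next result shows that the threshold suggested by this observation is exact.

\begin{theorem}\label{thm:smooth}
\begin{enumerate}
\item[(i)] The model of all centered pairs such that $X\in\Xx(\alpha)$ and $\gamma\in\Ww^\alpha$ for some non-integer $\alpha>1$ is identifiable.
\item[(ii)] Let $1\leq s<\alpha$. Let $G$ satisfy {\rm(H4)} and have an RKHS that contains $C_c^\infty(0,1)$, as in Example~\ref{ex:matern}. There exist centered pairs $(X,\gamma)$ and $(\wt X,\wt\gamma)$, with $\gamma,\wt\gamma\in\Ww^s$ and with $X$ and $\wt X$ both distributed as $G$, such that $X\circ\gamma=\wt X\circ\wt\gamma$ a.s.\ while $\gamma$ and $\wt\gamma$ have different laws.
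\end{enumerate}
Hence, for a non-integer $\alpha>1$ and $s\geq1$, the model $\{X\in\Xx(\alpha),\ \gamma\in\Ww^s\}$ is identifiable if and only if $s\geq\alpha$.
\end{theorem}

\begin{remark}
Below the threshold, even the law of the warp cannot be recovered, and knowing the law of the amplitude does not help. At the threshold $s=\alpha$, the irregularity of the warp and that of the amplitude can contribute terms of the same order to the squared increments. We separate them by using moments of growing order, since after rescaling the first contribution is bounded and the second is Gaussian.
\end{remark}

\section{Adaptive registration}\label{sec:est}

Let $\alpha$ be constant and put $\Lambda_n=\Lambda\circ\gamma_n$. By (H2), $\EE[\Lambda_n^{-1}]=\Lambda^{-1}$. Given nondecreasing estimators $\wh\Lambda_n:I\to I$ with $\wh\Lambda_n(1)=1$, we therefore set
\begin{equation}\label{eq:gammahat}
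\wh\gamma_n=\Big(\frac1N\sum_{l=1}^N\wh\Lambda_l^{-}\Big)\circ\wh\Lambda_n,\qquad\text{where}\quad F^-(x)=\inf\{t:F(t)\geq x\}.
\end{equation}
This averaging of quantile functions is taken from \citet{PZ16} and \citet{CP21}. It remains to estimate the clocks. By symmetry, we state the results for the first curve.

\subsection{Irregular warping functions}

Let $\wt Z_n$ be the piecewise linear interpolation of the means of consecutive blocks of $\lfloor\sqrt M\rfloor$ measurements, extended by constants near the endpoints. Define
\begin{equation}\label{eq:clock1}
\wh\Lambda_n(t)=V_\e(\wt Z_n;[0,t])\big/V_\e(\wt Z_n;I),\qquad \e=\exp(-\sqrt{\log M}).
\end{equation}
Here and below, a clock estimator that is undefined is replaced by $\id$.

\begin{theorem}\label{thm:cons}
Assume {\rm(H1)--(H3)}, that $X\in\Xx(H)$ with a constant $H\in(0,1)$, and that $\gamma$ is a.s.\ H\"older continuous of some positive order. The estimator defined by \eqref{eq:gammahat} and \eqref{eq:clock1} satisfies $\|\wh\gamma_1-\gamma_1\|_\infty\to0$ in probability as $N,M\to\infty$.
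\end{theorem}

\subsection{Adaptive estimator of smooth warping functions}\label{sec:adapt}

For rates of convergence we need quantitative assumptions. Let $\alpha>0$ be a non-integer, let $r\geq2\alpha+1$ be an integer, and let $C_0\geq1$. Only $r$ is known to the statistician.
\begin{itemize}
\item[(H5)] The covariance of $G$ is $\Gamma_0(u,v)+\Gamma_1(u,v)|u-v|^{2\alpha}$, where $\Gamma_0$ and $\Gamma_1$ have $C^r(I^2)$ norms at most $C_0$, and $(-1)^{k+1}\Gamma_1(t,t)\geq1/C_0$.
\item[(H6)] The triple $(S,\xi,\gamma)$ is independent of $G$. The quantities $\|S\|_{C^r}$, $\|\gamma\|_{C^{r+1}}$, $\|1/\gamma'\|_\infty$, $|\xi|$ and $1/|\xi|$ are at most $C_0$.
\end{itemize}
Differentiating the covariance shows that (H5) implies (H4), with $L_t^2$ proportional to $|\Gamma_1(t,t)|$. Let $\mathcal P=\mathcal P(\alpha,r,C_0)$ be the set of laws of centered pairs $(S+\xi G,\gamma)$ satisfying (H5) and (H6).

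\paragraph*{Presmoothing step}
For an integer $m$ and a dilation $d\in\{1,2\}$, let $\delta_d=2md/M$ and $K_d=\lfloor1/\delta_d\rfloor-r$. For $0\leq j<K_d$ and $b\in\{0,1\}$, define
\[
D^{d,b}_{n,j}=\sum_{l=0}^r(-1)^l\binom rl\,\frac1m\sum_{i=1}^mY_{n,\,d\{2m(j+l)+2i-b\}},
\qquad U^d_{n,j}=D^{d,0}_{n,j}\,D^{d,1}_{n,j}.
\]
The product $U^d_{n,j}$ acts as a squared increment of order $r$ \citep{IL97} at scale $\delta_d$. Its two factors use disjoint measurements, so the errors cause no bias.

\paragraph*{Local regularity estimator}
Following \citet{MPV24}, we pool the curves and compare the two scales:
\[
\wh\theta_d(m)=\frac1{NK_d}\sum_{n=1}^N\sum_{j<K_d}U^d_{n,j},\qquad
\wh\alpha(m)=\frac{\log\wh\theta_2(m)-\log\wh\theta_1(m)}{2\log2}.
\]
We set $\wh\alpha(m)=1/2$ if this expression is undefined or not positive. Let $[x]_2$ be the largest power of two not exceeding $x$, and put
\[
m_0=\big[M\exp(-\sqrt{\log M})\big]_2,\qquad
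\wh m=\big[M^{2\wh\alpha(m_0)/\{2\wh\alpha(m_0)+1\}}\big]_2,\qquad \wh\alpha=\wh\alpha(\wh m).
\]
As in their bandwidth rule, the pilot estimator $\wh\alpha(m_0)$ only needs an error $o_\PP(1/\log M)$.

\paragraph*{Clock estimator}
Take $m=\wh m$, $\ell=\lfloor\delta_1^{-1/2}\rfloor$ and $P=\lfloor K_1/\ell\rfloor$. For $0\leq w\leq P$, let
\begin{equation}\label{eq:clock2}
\wh\Lambda_n(w/P)=\frac{\sum_{v=1}^w|\wh\theta_{n,v}|^{1/(2\wh\alpha)}}{\sum_{v=1}^P|\wh\theta_{n,v}|^{1/(2\wh\alpha)}},
\qquad\text{where}\quad \wh\theta_{n,v}=\frac1\ell\sum_{j=(v-1)\ell}^{v\ell-1}U^1_{n,j},
\end{equation}
and interpolate linearly. Write $\rho_{N,M}=M^{-1/(4\alpha+2)}+N^{-1/2}$.

\begin{theorem}\label{thm:upper}
Under {\rm(H1)} and {\rm(H3)}, the estimator defined by \eqref{eq:gammahat} and \eqref{eq:clock2} satisfies
\[
\lim_{C\to\infty}\ \limsup_{M\to\infty}\ \sup_{N\geq1}\ \sup_{\mathcal P}\ \PP\big(\|\wh\gamma_1-\gamma_1\|_\infty>C\rho_{N,M}\big)=0 .
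\]
\end{theorem}

\subsection{Optimality}

\begin{theorem}\label{thm:lower}
Assume {\rm(H1)} and {\rm(H3)} with $\mathcal N(0,\sigma^2)$ errors, $\sigma>0$. If $C_0$ is large enough, depending on $\alpha$ and $r$, there is $c>0$ such that for all $N,M\geq1$,
\[
\inf_{\wh\gamma_1}\ \sup_{\mathcal P}\ \PP\big(\|\wh\gamma_1-\gamma_1\|_\infty\geq c\rho_{N,M}\big)\geq1/4,
\]
where the infimum is over all estimators based on the data \eqref{eq:data}.
\end{theorem}

The term $N^{-1/2}$ is the cost of learning the common time scale, and it dominates when $M\gg N^{2\alpha+1}$. The other term improves as the paths get rougher. It is the rate found by \citet{GH07} for the Hurst index of a fractional Brownian motion observed with noise. The whole function $\gamma_1$ is thus estimated at the rate of a single parameter, with no logarithmic loss from the sup-norm or from adaptation.

\section{Conclusions}

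For amplitudes with a Gaussian component of non-integer regularity, identifiability of the phase is governed by that regularity. Non-differentiable curves can be registered whatever the warps. Differentiable curves can be registered exactly when the warps are at least as regular as the amplitude. For smooth warps, a plug-in of the two-scale regularity estimator gives the minimax rate.

Some questions remain. In the counterexample of Theorem~\ref{thm:smooth}, phase and amplitude are dependent, and we do not know whether imposing independence lowers the threshold. The rate in Theorem~\ref{thm:upper} is proved for smooth warps that are independent of $G$. For irregular or fully dependent warps we have shown only consistency, and only for $\alpha<1$. The finite-sample behavior of the estimators has not been examined.

\appendix

\section{Technical lemmas}

\subsection{Truncated variation}

The following properties are standard. We omit $J$ when it is fixed.

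\begin{lemma}\label{lem:tv}
Let $f,g$ be continuous. The quantity $V_\e(f;J)$ is nonincreasing in $\e$ and nondecreasing in $J$. Moreover:
\begin{enumerate}
\item[(i)] $V_\e(f\circ\gamma;J)=V_\e(f;\gamma(J))$ for $\gamma\in\Ww$, and $V_{|c|\e}(cf)=|c|V_\e(f)$ for $c\neq0$.
\item[(ii)] $0\leq V_\e(f;[u,w])-V_\e(f;[u,v])-V_\e(f;[v,w])\leq\e$ for $u<v<w$.
\item[(iii)] $V_{\e+\e'}(f+g)\leq V_\e(f)+V_{\e'}(g)$. If $\|f-g\|_\infty\leq\eta<\e/2$, then $V_{\e+2\eta}(f)\leq V_\e(g)\leq V_{\e-2\eta}(f)$.
\item[(iv)] If $|f(u)-f(v)|\leq A|u-v|^h$ on $J$, with $0<h\leq1$, then $V_\e(f;J)\leq|J|A^{1/h}\e^{1-1/h}$.
\item[(v)] The map $f\mapsto V_\e(f)$ is continuous for the sup-norm.
\end{enumerate}
\end{lemma}

\begin{proof}
Monotonicity, (i) and the first inequality in (ii) follow from the definition. The rest of (ii), (iii) and (iv) follow respectively from
\begin{gather*}
(|x+y|-\e)_+\leq(|x|-\e)_++(|y|-\e)_++\e,\\
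(|x+y|-\e-\e')_+\leq(|x|-\e)_++(|y|-\e')_+,\qquad (|x|-\e)_+\leq|x|^{1/h}\e^{1-1/h},
\end{gather*}
together with $V_{2\eta}(f-g)=0$ in (iii). Finally, $\e\mapsto V_\e(f)$ is convex, and it is finite on $(0,\infty)$ by the uniform continuity of $f$. It is therefore continuous, and (v) follows from (iii).
\end{proof}

\subsection{Laws of large numbers along a path}

For $J\subset(0,1)$, an integer $p\geq1$ and $\delta$ small, let
\[
Q_{p,\delta}(f;J)=\int_J\int_0^\delta|f(u+x)-f(u)|^p\,dx\,du,\qquad b_p=\frac{\EE|\mathcal N(0,1)|^p}{1+pH}.
\]

\begin{lemma}\label{lem:lln}
Let $G$ satisfy {\rm(H4)} and put $W=G^{(k)}$.
\begin{enumerate}
\item[(i)] If $H$ is constant on $J$, then $\e^{1/H-1}V_\e(W;J)\to c_H\int_JL^{1/H}$ in $L^1$ as $\e\to0$, where $c_H\in(0,\infty)$ depends only on $H$.
\item[(ii)] If $H$ is constant on $I$ and $J\subset(0,1)$, then $\delta^{-1-pH}Q_{p,\delta}(W;J)\to b_p\int_JL^p$ in $L^1$ as $\delta\to0$.
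\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $B$ be a standard fractional Brownian motion of index $H$. Its increments are stationary and ergodic. By Lemma~\ref{lem:tv}(ii) and (iv), the family $V_1(B;[i,j])+1$, indexed by integers $i<j$, is subadditive and integrable. The subadditive ergodic theorem \citep{Ki68} gives a constant $c_H<\infty$ such that $V_1(B;[0,R])/R\to c_H$ in $L^1$. By monotonicity, this also holds for real $R\to\infty$. By superadditivity, $c_H\geq\EE(|B(1)|-1)_+>0$. By self-similarity, $V_1(L_tB;[0,R])$ is distributed as $V_1(B;[0,L_t^{1/H}R])$. Since $L$ is bounded above and away from zero,
\[
\omega(R):=\sup_{t\in J}\EE\big|R^{-1}V_1(L_tB;[0,R])-c_HL_t^{1/H}\big|\to0\qquad\text{as }R\to\infty .
\]

Fix $R\geq1$. For $[t,t+R\delta]\subset J$, let $W^{t,\delta}(x)=\delta^{-H}\{W(t+\delta x)-W(t)\}$, $0\leq x\leq R$. By (H4) and Kolmogorov's criterion, the H\"older norm of order $H/2$ of $W^{t,\delta}$ has moments of every order, bounded uniformly in $t$ and $\delta$. If $\delta\to0$ and $t\to t_0$, the covariance of $W^{t,\delta}$ converges to that of $L_{t_0}B$. Hence $W^{t,\delta}\to L_{t_0}B$ in law in $C[0,R]$. Lemma~\ref{lem:tv}(v), the uniform integrability provided by Lemma~\ref{lem:tv}(iv), and the compactness of $J$ yield
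\begin{equation}\label{eq:block}
\limsup_{\delta\to0}\ \sup_t\ \EE\big|R^{-1}V_1(W^{t,\delta};[0,R])-c_HL_t^{1/H}\big|\leq\omega(R).
\end{equation}
Take $\delta=\e^{1/H}$. Cut $J$ into blocks $[t_i,t_i+R\delta]$ and one shorter piece. There are at most $1/(R\delta)$ cuts, so Lemma~\ref{lem:tv}(i), (ii) and (iv) give
\[
\EE\Big|\e^{1/H-1}V_\e(W;J)-\delta\sum_iV_1(W^{t_i,\delta};[0,R])\Big|\leq\frac1R+o(1).
\]
By \eqref{eq:block}, the triangle inequality and the convergence of Riemann sums, the $L^1$ error in (i) has upper limit at most $\omega(R)+1/R$. Let $R\to\infty$.

(ii) Repeat the argument on $C[0,R+1]$ with the continuous functional $\Phi_R(f)=Q_{p,1}(f;[0,R])$. Birkhoff's theorem gives $\Phi_R(L_tB)/R\to b_pL_t^p$ in $L^1$, uniformly in $t$. The quantity $\delta^{-1-pH}Q_{p,\delta}(W;J)$ equals $\delta\sum_i\Phi_R(W^{t_i,\delta})$, up to a term of order $R\delta$ in $L^1$ coming from the last piece.
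\end{proof}

\begin{lemma}\label{lem:path}
Let $X\in\Xx(H)$ with $k=0$. Every sequence $\e\to0$ has a subsequence along which, almost surely:
\begin{enumerate}
\item[(a)] for every $J$, $\ \log V_\e(X;J)/\log(1/\e)\to1/\min_JH-1$;
\item[(b)] for every $J$ on which $H$ is constant and every $q>0$,
\[
\e^{1/H-1}V_{q\e}(X;J)\to c_H\,q^{1-1/H}|\xi|^{1/H}\int_JL^{1/H}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $S\in C^a$ with $\max H<a<1$.

(a) By monotonicity in $J$, the continuity of $H$ and a diagonal argument, it suffices to prove convergence in probability for a fixed $J$. On $J$, the paths of $X$ are H\"older of every order below $\min_JH$. Lemma~\ref{lem:tv}(iv) then gives the upper bound. For the lower bound, let $\min_JH<h<a$, choose $J'\subset J$ with $\max_{J'}H<h$, and take a grid of step $\delta=\e^{1/h}$ in $J'$. The increments of $S$ on this grid are $o(\e)$. The standard deviations of the increments of $G$, divided by $\e$, tend to infinity uniformly. Hence, for each fixed $q$, the proportion of increments of $G$ smaller than $q\e$ in absolute value tends to zero in $L^1$. Since $\xi\neq0$, with probability tending to one at least half of the increments of $X$ exceed $2\e$ in absolute value. In that case $V_\e(X;J)\geq\e\lfloor|J'|/\delta\rfloor/2$, which is of order $\e^{1-1/h}$. Let $h\downarrow\min_JH$.

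(b) The maximal intervals on which $H$ is constant form a countable family. In each of them, take a countable dense set that contains the endpoints. By Lemma~\ref{lem:lln}(i), along a subsequence, (b) holds a.s.\ for $G$ (with $\xi=1$), for all rational $q$ and all $J$ with endpoints in one of these sets. Monotonicity extends this to all $q$ and $J$ on the same event. Lemma~\ref{lem:tv}(i) then gives (b) for $\xi G$. For $0<\eta<q$,
\[
V_{(q+\eta)\e}(\xi G)-V_{\eta\e}(S)\leq V_{q\e}(X)\leq V_{(q-\eta)\e}(\xi G)+V_{\eta\e}(S),
\]
and $V_{\eta\e}(S)=O(\e^{1-1/a})=o(\e^{1-1/H})$. Let $\eta\to0$.
\end{proof}

\section{Proofs of Theorems \ref{thm:rough} and \ref{thm:smooth}}

Suppose that $X\circ\gamma=\wt X\circ\wt\gamma$ for two centered pairs, and let $\varphi=\wt\gamma\circ\gamma^{-1}$. Then $X=\wt X\circ\varphi$ and $\gamma^{-1}=\wt\gamma^{-1}\circ\varphi$. If $\varphi$ is a.s.\ equal to a nonrandom function, taking expectations in the last identity gives $\varphi=\id$. To prove identifiability, it therefore suffices to show that $\varphi$ is nonrandom.

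\begin{proof}[Proof of Theorem~\ref{thm:rough}]
Choose a subsequence and an event $\Omega_0$ of probability one on which $X=\wt X\circ\varphi$ and Lemma~\ref{lem:path} holds for both $X$ and $\wt X$. On $\Omega_0$ we have $V_\e(X;J)=V_\e(\wt X;\varphi(J))$ for all $J$. Part (a) gives $\min_JH=\min_{\varphi(J)}\wt H$ for all $J$, and hence $H=\wt H\circ\varphi$.

Suppose that two outcomes in $\Omega_0$ give different functions $\varphi_1$ and $\varphi_2$. Then $\psi=\varphi_2^{-1}\circ\varphi_1$ satisfies $H\circ\psi=H$. Let $(u,v)$ be a connected component of $\{t:\psi(t)\neq t\}$, so that $\psi$ fixes $u$ and $v$. For $t\in(u,v)$, the iterates of $t$ under either $\psi$ or $\psi^{-1}$ converge to $u$. Thus $H$ is constant on $[u,v]$. The function $\wt H$ takes the same constant value on $[\wt u,\wt v]:=\varphi_1([u,v])=\varphi_2([u,v])$. Part (b) now gives, for $t\in[u,v]$ and $i=1,2$,
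\[
\frac{\int_u^tL^{1/H}}{\int_u^vL^{1/H}}=\frac{\int_{\wt u}^{\varphi_i(t)}\wt L^{1/H}}{\int_{\wt u}^{\wt v}\wt L^{1/H}} .
\]
Since $\wt L>0$, we get $\varphi_1=\varphi_2$ on $[u,v]$, a contradiction. So $\varphi$ is nonrandom.

If $H$ is constant, part (b) and Lemma~\ref{lem:tv}(i) show that every sequence $\e\to0$ has a subsequence along which the limits in \eqref{eq:rough} hold a.s. The first limit is uniform because the functions are monotone and their limit is continuous. This proves convergence in probability.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}(i)]
Let $W=G^{(k)}$. By Lemma~\ref{lem:lln}(ii), a diagonal argument and monotonicity, every sequence $\delta\to0$ has a subsequence along which, a.s.,
\[
\delta^{-1-pH}Q_{p,q\delta}(W;J)\to q^{1+pH}b_p\int_JL^p\qquad\text{for all $p$, all $q>0$ and all $J\subset(0,1)$}.
\]
The rest of the argument is pathwise, so the dependence between $\gamma$ and $G$ plays no role. If $0<q_1<\gamma'<q_2$ on $J$, a change of variables gives, for $\delta$ small,
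\[
q_2^{-2}Q_{p,q_1\delta}(W;\gamma(J))\leq Q_{p,\delta}(W\circ\gamma;J)\leq q_1^{-2}Q_{p,q_2\delta}(W;\gamma(J)).
\]
Cutting $J$ into short intervals, on which $\gamma'$ is nearly constant, we obtain
\begin{equation}\label{eq:pmom}
\delta^{-1-pH}\int_J\int_0^\delta\big|\xi\gamma'(u)^k\{W(\gamma(u+x))-W(\gamma(u))\}\big|^p\,dx\,du\to b_p\int_J\mathcal L^p,
\end{equation}
where $\mathcal L(u)=|\xi|L_{\gamma(u)}\gamma'(u)^\alpha$.

By the chain rule, $Z^{(k)}-\xi(\gamma')^k\,W\circ\gamma$ is the sum of $(S\circ\gamma)^{(k)}$ and of products of $\xi G^{(j)}\circ\gamma$, $j<k$, with polynomials in $\gamma',\dots,\gamma^{(k)}$. All these functions are H\"older of order $H$, and so is $(\gamma')^k$. Hence, for a finite random variable $A$,
\[
\big|Z^{(k)}(u+x)-Z^{(k)}(u)-\xi\gamma'(u)^k\{W(\gamma(u+x))-W(\gamma(u))\}\big|\leq Ax^H .
\]
By Minkowski's inequality, $\{\delta^{-1-pH}Q_{p,\delta}(Z^{(k)};J)\}^{1/p}$ differs by at most $A$ from the $p$-th root of the left side of \eqref{eq:pmom}. Since $b_p^{1/p}\to\infty$,
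\begin{equation}\label{eq:read}
\lim_{p\to\infty}\ \limsup_{\delta}\ \big\{b_p^{-1}\delta^{-1-pH}Q_{p,\delta}(Z^{(k)};J)\big\}^{1/p}=\max_J\mathcal L>0 ,
\end{equation}
where $\delta$ runs along the subsequence.

Now take two representations of $Z$ and a subsequence that suits both. If $\alpha<\wt\alpha$, then $Z=\wt X\circ\wt\gamma$ belongs to $C^a$ for some $a>\alpha$. The left side of \eqref{eq:read} is then zero, which is impossible. By symmetry, $\alpha=\wt\alpha$. The left side of \eqref{eq:read} is thus the same for the two representations, and $\mathcal L=\wt{\mathcal L}$. Since $\int_0^t\mathcal L^{1/\alpha}\big/\int_0^1\mathcal L^{1/\alpha}=\Lambda(\gamma(t))$, we get $\Lambda\circ\gamma=\wt\Lambda\circ\wt\gamma$. So $\varphi=\wt\Lambda^{-1}\circ\Lambda$ is nonrandom.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}(ii)]
We may assume that $k<s<\alpha$. The paths of $G$ are a.s.\ in $C^s$. By (H4), $G'(t_0)$ is nondegenerate for some $t_0\in(0,1)$. Hence there are $J\subset(0,1)$ and $c>0$ such that the set
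\[
\mathcal B=\{f:\ \min_Jf'\geq c,\ \|f\|_{C^s}\leq1/c\}
\]
has positive probability under the law of $G$. Let $h$ be a smooth function of unit RKHS norm, supported in the interior of $J$. Write $G=\zeta h+G^\perp$, with $\zeta$ standard normal and independent of $G^\perp$. Let $\zeta^*$ be an independent copy of $\zeta$, and put $X=G$ and $X^*=\zeta^*h+G^\perp$. The pair $(X,X^*)$ is exchangeable. The event $E=\{X\in\mathcal B,\ X^*\in\mathcal B\}$ has probability $\EE[\PP(G\in\mathcal B\mid G^\perp)^2]>0$.

On $E$, both $X$ and $X^*$ are increasing on $J$, and they agree outside the support of $h$. Define $\varphi=(X|_J)^{-1}\circ X^*$ on $J$ and $\varphi=\id$ elsewhere. Then $X^*=X\circ\varphi$, $\varphi\in\Ww^s$, and the $C^s$ norms of $\varphi$ and $\varphi^{-1}$ are bounded by a constant. Moreover, $\varphi\neq\id$ a.s.\ on $E$, and exchangeability gives $\EE[\varphi\mathbf 1_E]=\EE[\varphi^{-1}\mathbf 1_E]$.

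Fix a nonzero $g\in C_c^\infty(0,1)$ with $\|g'\|_\infty\leq1/2$. Using an independent randomization, select disjoint events $E_0,E_+,E_-\subset E$ whose conditional probabilities given $(X,X^*)$ are $2\eta,\eta,\eta$ on $E$. For $\eta>0$ small enough, the nonrandom function
\[
\tau=\id-\frac{2\eta\,\EE[(\varphi-\id)\mathbf 1_E]}{1-4\eta\PP(E)}
\]
belongs to $\Ww^s$. Define $\gamma$, $\wt\gamma$ and $\wt X$ by the table
\[
\begin{array}{c|ccc}
 & E_0 & E_\pm & \text{otherwise}\\ \hline
\gamma^{-1} & \varphi^{-1} & \id\pm g & \tau\\
\wt\gamma^{-1} & \id & \varphi\pm g\circ\varphi & \tau\\
\wt X & X^* & X^* & X
\end{array}
\]
On $E_0\cup E_+\cup E_-$ we have $\wt\gamma^{-1}=\gamma^{-1}\circ\varphi$ and $\wt X=X\circ\varphi$. Thus $X\circ\gamma=\wt X\circ\wt\gamma$ in all cases. By exchangeability, $\wt X$ is distributed as $G$. Both $\EE[\gamma^{-1}]$ and $\EE[\wt\gamma^{-1}]$ equal
\[
2\eta\,\EE[\varphi\mathbf 1_E]+2\eta\PP(E)\,\id+\{1-4\eta\PP(E)\}\tau=\id ,
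\]
so the pairs are centered. Finally, $\PP(\wt\gamma=\id)-\PP(\gamma=\id)\geq\PP(E_0)>0$.
\end{proof}

\section{Adaptive estimation}

\subsection{From clocks to warping functions}

Let $\omega(f,\cdot)$ be the modulus of continuity of $f$, and let $\Delta_n=\|\wh\Lambda_n-\Lambda_n\|_\infty$.

\begin{lemma}\label{lem:transfer}
The estimator \eqref{eq:gammahat} satisfies
\[
\|\wh\gamma_1-\gamma_1\|_\infty\leq\omega(\Lambda^{-1},\Delta_1)+\frac1N\sum_{n=1}^N\omega(\Lambda_n^{-1},\Delta_n)+\Big\|\frac1N\sum_{n=1}^N\gamma_n^{-1}-\id\Big\|_\infty .
\]
\end{lemma}

\begin{proof}
We have $\Lambda_n^{-1}((x-\Delta_n)\vee0)\leq\wh\Lambda_n^-(x)\leq\Lambda_n^{-1}((x+\Delta_n)\wedge1)$, and $\Lambda_n^{-1}=\gamma_n^{-1}\circ\Lambda^{-1}$. The last two terms therefore bound $\|N^{-1}\sum_n\wh\Lambda_n^--\Lambda^{-1}\|_\infty$. The first term bounds $\|\Lambda^{-1}\circ\wh\Lambda_1-\gamma_1\|_\infty$.
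\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cons}]
There are $O(\sqrt M)$ block means of the errors, each with fourth moment $O(1/M)$, so their maximum is $O_\PP(M^{-1/8})$. The path $Z_1$ is a.s.\ H\"older continuous, and $\e$ decreases more slowly than any power of $M$. Hence $\|\wt Z_1-Z_1\|_\infty=o_\PP(\e)$. For any $\eta\in(0,1)$, Lemma~\ref{lem:tv}(iii) shows that, with probability tending to one, $V_\e(\wt Z_1;[0,t])$ lies between $V_{(1+\eta)\e}(Z_1;[0,t])$ and $V_{(1-\eta)\e}(Z_1;[0,t])$ for all $t$. By Lemma~\ref{lem:path}(b), $\Delta_1\to0$ in probability. The same holds for the other curves, uniformly in $n$. The first two terms in Lemma~\ref{lem:transfer} thus tend to zero in $L^1$, by bounded convergence. The third tends to zero by the law of large numbers, (H2) and monotonicity.
\end{proof}

\subsection{Upper bound}

In this subsection, the constants in $\lesssim$, $\asymp$ and $O(\cdot)$ are uniform over $\mathcal P$ and $N$. Let $m_*=M^{2\alpha/(2\alpha+1)}$ and let $\mathcal M$ be the set of powers of two in $[m_*/4,2m_*]$. It has at most four elements. For $m\in\mathcal M\cup\{m_0\}$ and $\delta=\delta_d$, we have, as $M\to\infty$,
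\begin{equation}\label{eq:adm}
m\to\infty,\qquad\delta\to0,\qquad 1/m\lesssim\delta^{2\alpha}.
\end{equation}
We drop the indices $n$ and $d$, and let $\EE'$ denote expectation given $(S,\xi,\gamma)$. Define
\[
a(t)=\xi^2|\Gamma_1(\gamma(t),\gamma(t))|\gamma'(t)^{2\alpha}.
\]
This function is uniformly Lipschitz, $a\asymp1$, and $\int_0^ta^{1/(2\alpha)}$ is proportional to $\Lambda(\gamma(t))$.

\begin{lemma}\label{lem:mom}
Under \eqref{eq:adm} and for $M$ large, there are constants $\kappa_m\asymp1$, which depend only on $(m,\alpha,r)$, such that $\bar U_j=U_j/(\kappa_m\delta^{2\alpha})$ satisfies
\[
\EE'\bar U_j=a(j\delta)+O(\delta)\qquad\text{and}\qquad
\Big\|\sum_{j\in\mathcal J}c_j(\bar U_j-\EE'\bar U_j)\Big\|_{L^4}\lesssim|\mathcal J|^{1/2}
\]
for every index set $\mathcal J$ and all $(S,\xi,\gamma)$-measurable weights with $|c_j|\leq1$.
\end{lemma}

\begin{proof}
We argue conditionally on $(S,\xi,\gamma)$. The process $Z$ is then Gaussian, with mean $S\circ\gamma$ and covariance $\Gamma_0^\gamma+\Gamma_1^\gamma|u-v|^{2\alpha}$, where $\Gamma_0^\gamma(u,v)=\xi^2\Gamma_0(\gamma(u),\gamma(v))$ and
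\begin{equation}\label{eq:warpcov}
\Gamma_1^\gamma(u,v)=\xi^2\Gamma_1(\gamma(u),\gamma(v))\Big\{\int_0^1\gamma'(v+x(u-v))\,dx\Big\}^{2\alpha}.
\end{equation}
These three functions have bounded $C^r$ norms, and $\Gamma_1^\gamma(t,t)=(-1)^{k+1}a(t)$.

The contribution of $Z$ to $D_j^b$ is $\int Z(\delta(j+x))\,\pi_m^b(dx)$. Here $\pi^b_m$ is a signed measure on $[0,r+1]$ of total variation at most $2^r$, which does not depend on $d$ and annihilates polynomials of degree below $r$. Put
\[
\kappa_m=(-1)^{k+1}\iint|x-y|^{2\alpha}\pi_m^0(dx)\pi_m^1(dy).
\]
As $m\to\infty$, both measures converge weakly to the nonzero measure $\pi$ with density $\sum_l(-1)^l\binom rl\mathbf 1_{[l,l+1]}$. The generalized Fourier transform of $(-1)^{k+1}|x|^{2\alpha}$ is a positive multiple of $|\omega|^{-2\alpha-1}$ \citep[Chapter~8]{We05}. Hence $\kappa_m$ tends to a positive multiple of $\int|\wh\pi(\omega)|^2|\omega|^{-2\alpha-1}d\omega\in(0,\infty)$.

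Write $D_j^b=\mu_j^b+G_j^b+E_j^b$ for the contributions of the mean, the centered Gaussian part and the errors. Taylor's formula gives $\mu^b_j=O(\delta^r)$. It also shows that $\Gamma_0^\gamma$ contributes $O(\delta^r)=O(\delta^{2\alpha+1})$ to $\EE'[G_j^bG_j^{b'}]$. Replacing $\Gamma_1^\gamma$ by its value at $(j\delta,j\delta)$ costs another $O(\delta^{2\alpha+1})$. Since $E_j^0$ and $E_j^1$ are independent and centered, the first claim follows. The same computation gives $\EE'(G_j^b)^2\lesssim\delta^{2\alpha}$.

Off the diagonal, the $r$-th derivative in $u$ of the covariance is $O(|u-v|^{2\alpha-r})$, and $2\alpha-r\leq-1$. Using Taylor's formula when $|i-j|\geq2r+2$, and the Cauchy--Schwarz inequality otherwise, we get
\[
|\EE'[G_i^bG_j^{b'}]|\lesssim\delta^{2\alpha}(1+|i-j|)^{-1}.
\]
By Isserlis' formula, $\sum_{\mathcal J}c_jG_j^0G_j^1$ has variance $O(|\mathcal J|\delta^{4\alpha})$. The $L^4$ and $L^2$ norms of a centered Gaussian quadratic form are comparable, so this part satisfies the required bound. The terms $\mu_j^bG_j^{1-b}$ contribute $O(|\mathcal J|\delta^{r+\alpha})=O(|\mathcal J|^{1/2}\delta^{2\alpha})$ in $L^4$, because $|\mathcal J|\leq1/\delta$. Given $Z$, the remaining part of $U_j$, which contains the errors, is centered, and these parts are independent along each residue class of $j$ modulo $r+1$. Each has $L^4$ norm $O(\delta^\alpha m^{-1/2}+m^{-1})=O(\delta^{2\alpha})$. The Marcinkiewicz--Zygmund inequality, applied to each class, completes the proof.
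\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
\textbf{The regularity estimator.} Let $\bar a=N^{-1}\sum_n\int_0^1a_n\asymp1$. For $m\in\mathcal M\cup\{m_0\}$, Lemma~\ref{lem:mom} and Minkowski's inequality give
\[
\wh\theta_d(m)=\kappa_m\delta_d^{2\alpha}\{\bar a+O_\PP(\delta_1^{1/2})\},\qquad d=1,2 .
\]
Since $\delta_2=2\delta_1$, we have $\wh\alpha(m)-\alpha=O_\PP(\delta_1^{1/2})$. For $m=m_0$ this is $o_\PP(1/\log M)$, so $\PP(\wh m\in\mathcal M)\to1$. For $m\in\mathcal M$ we have $\delta_1\asymp M^{-1/(2\alpha+1)}$. As $\mathcal M$ has at most four elements, $\wh\alpha-\alpha=O_\PP(M^{-1/(4\alpha+2)})$, and it suffices to study \eqref{eq:clock2} for a fixed $m\in\mathcal M$.

\textbf{The clocks.} Let $\delta=\delta_1$, so that $\ell\asymp P\asymp\delta^{-1/2}$ and $|P\ell\delta-1|\lesssim\delta^{1/2}$. For one curve, put $\bar\theta_v=\wh\theta_{n,v}/(\kappa_m\delta^{2\alpha})$ and $a_v=\EE'\bar\theta_v$. The normalizing factor cancels in \eqref{eq:clock2}. By Lemma~\ref{lem:mom},
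\[
a_v=a(v/P)+O(\delta^{1/2}),\qquad\|\bar\theta_v-a_v\|_{L^4}\lesssim\ell^{-1/2}.
\]
The event $\Omega_n$ that $|\bar\theta_v-a_v|\leq a_v/2$ for all $v$ therefore fails with probability $O(P\ell^{-2})=O(\delta^{1/2})$. On $\Omega_n$, if $|\wh\alpha-\alpha|\leq\alpha/2$,
\[
\bar\theta_v^{1/(2\wh\alpha)}=a_v^{1/(2\alpha)}+c_v(\bar\theta_v-a_v)+O\big((\bar\theta_v-a_v)^2+|\wh\alpha-\alpha|\big),
\]
with bounded, $(S,\xi,\gamma)$-measurable $c_v$. We sum over $v\leq w$ and divide by $P$. The first term gives $\int_0^{w/P}a^{1/(2\alpha)}+O(\delta^{1/2})$. The quadratic terms, summed over all $v$, have expectation $O(1/\ell)=O(\delta^{1/2})$. For the linear terms, let $T_w=P^{-1}\sum_{v\leq w}c_v(\bar\theta_v-a_v)$. Lemma~\ref{lem:mom} gives
\[
\|T_w-T_{w'}\|_{L^4}\lesssim\delta^{1/2}(|w-w'|/P)^{1/2}.
\]
Decompose $\{1,\dots,w\}$ into dyadic blocks, at most one of each length. There are $O(2^i)$ possible blocks of length about $2^{-i}P$, so
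\[
\big\|\max_w|T_w|\big\|_{L^4}\lesssim\delta^{1/2}\sum_{i\geq0}2^{i/4}2^{-i/2}\lesssim\delta^{1/2}.
\]
Linear interpolation adds an error $O(1/P)$. Since $\Delta_n\leq1$ always, we have shown that
\[
\Delta_n\lesssim|\wh\alpha-\alpha|+R_n,\qquad\text{with}\quad R_n\geq0,\quad \EE R_n\lesssim\delta^{1/2},
\]
where $R_n$ includes the indicator of the complement of $\Omega_n$.

\textbf{The warping functions.} The functions $\Lambda^{-1}$ and $\Lambda_n^{-1}$ are uniformly Lipschitz. The first two terms in Lemma~\ref{lem:transfer} are thus $O_\PP(M^{-1/(4\alpha+2)})$. The third is at most the $L^2(I)$ norm of $N^{-1}\sum_n\{(\gamma_n^{-1})'-1\}$. The summands are independent, bounded, and centered by (H2), so this norm is $O_\PP(N^{-1/2})$.
\end{proof}

\subsection{Lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
It suffices to treat the two terms of $\rho_{N,M}$ separately. Let $G$ be the Mat\'ern process of Example~\ref{ex:matern}, and take $S=0$ and $\xi=1$. Fix a nonzero $g\in C_c^\infty(0,1)$ with $\|g'\|_\infty\leq1/2$, and put $\psi_\eta=\id+\eta g$ on $\RR$, for $|\eta|\leq1$.

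\textbf{The term $M^{-1/(4\alpha+2)}$.} Let $X=G$, and let $\gamma$ equal $\gamma_\pm=\psi_{\pm\eta}^{-1}$ with probability $1/2$ each, independently of $G$. This law belongs to $\mathcal P$, and $\|\gamma_+-\gamma_-\|_\infty\geq\eta\|g\|_\infty$. The other curves are independent of the first one. It is therefore enough to show that, for $\eta$ a small multiple of $M^{-1/(4\alpha+2)}$, the laws of $(Y_{1,i})_i$ given $\gamma_1=\gamma_+$ and given $\gamma_1=\gamma_-$ are within $1/2$ in total variation. Every test between them then errs with probability at least $1/4$.

Let $\|f\|_\nu^2=\int(1+\omega^2)^\nu|\wh f(\omega)|^2d\omega$, and let $\psi$ be one of $\gamma_\pm$, $\gamma_\pm^{-1}$. For an integer $\nu\geq0$, $\|f\|_\nu^2$ is a positive combination of the $\|f^{(j)}\|_{L^2}^2$, $j\leq\nu$. The chain rule and a change of variables then give
\[
\|f\circ\psi\|_\nu\leq(1+C\eta)\|f\|_\nu .
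\]
An operator with norm at most $A$ on both $L^2(w_0)$ and $L^2(w_1)$ has norm at most $A$ on $L^2(w_0^{1-\theta}w_1^\theta)$, for $0<\theta<1$ \citep[Chapter~5]{BL76}. The inequality therefore holds for $\nu=\alpha+1/2$ as well. For this $\nu$, the variance of $\sum_ix_iG(t_i)$ is a fixed multiple of $\sup\{(\sum_ix_if(t_i))^2:\|f\|_\nu\leq1\}$. Let $\Sigma_0$ and $\Sigma_\pm$ be the covariance matrices of $G$ and $G\circ\gamma_\pm$ on the design. We conclude that, in the order of symmetric matrices,
\[
-C\eta\,\Sigma_0\preceq\Sigma_\pm-\Sigma_0\preceq C\eta\,\Sigma_0 .
\]
Put $\Sigma=\Sigma_0+\sigma^2I_M$, $F=\Sigma^{-1/2}\Sigma_0\Sigma^{-1/2}$ and $F_\pm=\Sigma^{-1/2}(\Sigma_\pm-\Sigma_0)\Sigma^{-1/2}$. Then $0\preceq F\preceq I_M$ and $F_\pm=C\eta F^{1/2}O_\pm F^{1/2}$, where $O_\pm$ has operator norm at most one. If $C\eta\leq1/2$, the inequality $x-\log(1+x)\leq x^2$, valid for $x\geq-1/2$, yields
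\[
\mathrm{KL}\big(\mathcal N(0,\Sigma_\pm+\sigma^2I_M)\,\big\|\,\mathcal N(0,\Sigma)\big)\leq\tfrac12\operatorname{tr}F_\pm^2\leq\tfrac12C^2\eta^2\operatorname{tr}F .
\]
Cut $I$ into $K=\lceil M^{1/(2\alpha+1)}\rceil$ equal intervals, and approximate $G$ on each by a Taylor polynomial of degree $k$. By (H4), the mean squared error at each point is $O(K^{-2\alpha})$. The approximations lie in a fixed space of dimension $(k+1)K$. Hence the eigenvalues of $\Sigma_0$ beyond the $(k+1)K$ largest have sum $O(MK^{-2\alpha})$, and
\[
\operatorname{tr}F\leq(k+1)K+O(\sigma^{-2}MK^{-2\alpha})=O(K).
\]
Taking $\eta=cK^{-1/2}$ with $c$ small, Pinsker's inequality gives the claim.

\textbf{The term $N^{-1/2}$.} Let $\zeta\in\{-1,1\}$ be independent of $G$, with mean $x$. Let $\PP_x$ be the law under which
\[
X=G\circ\psi_x^{-1},\qquad\gamma=\psi_x\circ\psi_\zeta^{-1}.
\]
Then $\EE[\gamma^{-1}]=\EE[\psi_\zeta]\circ\psi_x^{-1}=\id$, and the law belongs to $\mathcal P$ by \eqref{eq:warpcov}. The curve $Z=G\circ\psi_\zeta^{-1}$ depends on $x$ only through the law of $\zeta$. Take $\eta=cN^{-1/2}$ with $c$ small. The joint laws of the data and of $(\zeta_1,\dots,\zeta_N)$ under $\PP_0$ and $\PP_\eta$ have Kullback--Leibler divergence $O(N\eta^2)$, so they are within $1/2$ in total variation. For each value of $\zeta_1$, the values of $\gamma_1$ under the two laws are at distance $\eta\|g\|_\infty$. Let $E$ be the event that $\|\wh\gamma_1-\psi_{\zeta_1}^{-1}\|_\infty<\eta\|g\|_\infty/2$. Then $\PP_0(E^c)+\PP_\eta(E)\geq1/2$. Under one of the two laws, the error is therefore at least $\eta\|g\|_\infty/2$ with probability at least $1/4$.
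\end{proof}

\end{document}
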